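\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\pfb}{\operatorname{pf}_{\mathrm b}}
\newcommand{\spf}{\operatorname{spf}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Perf}{\operatorname{PerfMatch}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Square-Root Law for Pfaffian Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Square-Root Law for Pfaffian Representations}
\authorrunning{}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
How many Pfaffians are needed to express the perfect-matching polynomial of a graph?
In 1999 and 2000, Galluccio and Loebl, and Tesler, showed that \(4^g\) suffice in genus \(g\).
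We give an answer that does not refer to an embedding: every graph with \(2n\) vertices and \(m\) perfect matchings has Pfaffian number at most \((4\pi)^n\sqrt m\).
Among representations with coefficients of magnitude at most one, this is optimal for every graph, up to a factor exponential in \(n\).
Formulas of the kind that come from surfaces need at least \(m/(2e)^n\) terms.
For arbitrary coefficients we prove a weaker lower bound, which is exponential for every graph with at least \((\varepsilon n)^n\) perfect matchings.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, \(G\) is a finite simple graph on the vertex set \(\{1,\ldots,2n\}\), where \(n\ge1\). Its set of perfect matchings is \(\mathcal M(G)\), and \(m(G)=|\mathcal M(G)|\). Each edge \(f\) carries a variable \(x_f\), and \(x^M\) is the product of the variables on a matching \(M\). The \emph{perfect-matching polynomial} is
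\[
\Perf(G)=\sum_{M\in\mathcal M(G)}x^M .
\]
An orientation \(D\) of \(G\) gives each perfect matching a sign. If the edges of \(M\) are directed from \(u_i\) to \(v_i\), for \(1\le i\le n\), then \(\sgn_D(M)\) is the sign of the permutation \(u_1v_1u_2v_2\cdots u_nv_n\). The weighted skew-adjacency matrix \(A_D\) then satisfies
\[
\Pf(A_D)=\sum_{M\in\mathcal M(G)}\sgn_D(M)\,x^M .
\]
Pfaffians can be evaluated in polynomial time, while computing \(m(G)\) is \(\#P\)-complete~\cite{valiant}. Kasteleyn showed that a single Pfaffian equals \(\pm\Perf(G)\) when \(G\) is planar~\cite{kasteleyn}. In general, a \emph{representation} of \(G\) with \(k\) terms is an identity
\begin{equation}
\label{eq:representation}
\Perf(G)=\sum_{i=1}^{k}c_i\Pf(A_{D_i}),
\end{equation}
where the \(c_i\) are real and the orientations \(D_i\) need not be distinct. The least possible \(k\) is the \emph{Pfaffian number} \(\pf(G)\), and \(G\) is \emph{Pfaffian} when one term suffices.

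Galluccio and Loebl~\cite{galluccio} and Tesler~\cite{tesler} proved that \(\pf(G)\le4^g\) for graphs of orientable genus \(g\). Norine conjectured that only powers of four occur as Pfaffian numbers~\cite{norine}, and Miranda and Lucchesi found the value six~\cite{miranda}. Recently, Pant and Singh showed that two disjoint copies of \(K_{3,3}\) need exactly thirteen terms~\cite{odd}. Their example shows that the representation supplied by a surface, which has sixteen terms here, can be beaten.

Lower bounds have also advanced. Junchaya, Miranda and Lucchesi showed that the Pfaffian number is unbounded and raised the question of its growth for complete graphs~\cite{junchaya}. Pant and Singh then obtained exponential lower bounds for complete graphs and for graphs containing many suitable copies of \(K_{3,3}\)~\cite{exponential}.

Much less has been published on the other side. We know of two upper bounds that hold for all graphs. One is \(4^g\). The other is the trivial bound \(m(G)\), which holds because all the Pfaffians lie in a space of dimension \(m(G)\). For \(K_{n,n}\), the determinant formula of Houston, Goucher and Johnston~\cite{houston} (see also~\cite{ju}) gives \(2^n\) times the \(n\)th Bell number, which is \((n!)^{1-o(1)}\).

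Call a representation \emph{bounded} if \(|c_i|\le1\) for every \(i\), and let \(\pfb(G)\) be the least number of terms in a bounded representation. Thus \(\pf(G)\le\pfb(G)\). The surface formulas have coefficients \(\pm2^{-g}\), and the thirteen-term formula has coefficients of magnitude \(1/2\) and \(1/4\), so all of these are bounded. Our main result determines \(\pfb(G)\) for every graph, up to a factor exponential in \(n\).

\begin{theorem}
\label{thm:main}
If \(G\) has \(2n\) vertices and \(m\ge1\) perfect matchings, then
\[
(2e)^{-n/2}\sqrt m\ \le\ \pfb(G)\ \le\ (4\pi)^n\sqrt m .
\]
In particular, \(\pf(G)\le(4\pi)^n\sqrt m\). If \(G\) is bipartite, the two factors can be replaced by \(e^{-n/2}\) and \((\sqrt2\,\pi)^n\).
\end{theorem}

Neither exponential factor can be removed. A disjoint union of \(r\) four-cycles has \(\pfb=1\) and \(\sqrt m=2^{r/2}\). A disjoint union of \(r\) copies of \(K_{3,3}\) has \(\pfb\ge(8/3)^r\) by~\cite{exponential}, while \(\sqrt m=6^{r/2}<(5/2)^r\).

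The theorem is informative as soon as \(m^{1/n}\) exceeds an absolute constant, so it applies to sparse graphs as well as dense ones. For a graph of average degree \(\delta\), Euler's formula gives \(4^g\ge2^{(\delta-6)n/3}\). The following bound has base \(O(\sqrt\delta)\) instead.

\begin{corollary}
\label{cor:degree}
If \(G\) has a perfect matching and average degree \(\delta\), then \(\pf(G)\le(4\pi\sqrt\delta)^n\). If \(G\) is bipartite and \(\delta\)-regular, then
\[
(\sqrt\delta/e)^n\le\pfb(G)\le(\pi\sqrt{2\delta})^n .
\]
\end{corollary}

\begin{proof}
Given perfect matchings \(M\) and \(M'\), direct each cycle of \(M\cup M'\) so that its least vertex is left by an edge of \(M\). A common edge is treated as a cycle of length two. This assigns a neighbour to every vertex, and the assignment determines \((M,M')\). Hence \(m^2\le\prod_v\deg(v)\le\delta^{2n}\). In the regular bipartite case, the van der Waerden inequality, stated in Section~\ref{sec:largest}, also gives \(m\ge(\delta/e)^n\). Now apply Theorem~\ref{thm:main}.
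\end{proof}

We next show that the square root cannot be reached by formulas of the classical shape. A set of orientations is \emph{affine} if it arises from one orientation by reversing, in turn, each member of a nonempty family of edge sets that is closed under symmetric difference. The \(4^g\) orientations of~\cite{galluccio,tesler} are obtained in this way.

A related invariant was studied by Vyalyi~\cite{vyalyi}; we follow the account in~\cite{junchaya}. The \emph{symbolic Pfaffian number} \(\spf(G)\) is the least \(s\) for which there are an orientation \(D\) and a map \(\tau\colon E(G)\to\F_2^s\) such that \(\sum_{f\in M}\tau(f)\) determines \(\sgn_D(M)\).

\begin{theorem}
\label{thm:affine}
Let \(G\) have \(2n\) vertices and \(m\ge1\) perfect matchings. If all the orientations of a representation of \(G\) lie in an affine set, then this set has at least \(m/(2e)^n\) members. Moreover,
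\[
\spf(G)\ge\log_2m-n\log_2(2e).
\]
\end{theorem}

The lower bound in Theorem~\ref{thm:main} uses the restriction on the coefficients, and we do not claim it for \(\pf(G)\). For arbitrary coefficients we prove a weaker bound that again depends only on \(n\) and \(m\).

\begin{theorem}
\label{thm:unrestricted}
Let \(G\) have \(2n\) vertices and \(m\) perfect matchings, and suppose that \(t=\lfloor m^{1/n}/(2e^2)\rfloor\) is positive. Then
\[
\pf(G)\ge\left(\frac83\right)^{t/(2\ln(2n/t))}.
\]
In particular, for each fixed \(\varepsilon>0\), the condition \(m\ge(\varepsilon n)^n\) forces \(\pf(G)\ge2^{\Omega(n)}\).
\end{theorem}

The proofs draw on several earlier ideas. The terms of our representation are indexed by the mixed cells of a random subdivision, in the sense of Huber and Sturmfels~\cite{huber}. We count them with a piecewise-linear analogue of the Kac--Rice formula. For real polynomial systems, that formula gives the square-root laws of Shub and Smale~\cite{shub} and McLennan~\cite{mclennan}. The number \(m\) enters through the second-moment identity of Godsil and Gutman~\cite{godsil}.

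Avvakumov and Karasev derived formulas for the determinant from the topology of the torus~\cite{avvakumov}. Their work and the foams of Kindler, O'Donnell, Rao and Wigderson~\cite{kindler} suggested our construction. On the lower side, comparing \(m\) with the largest Pfaffian of \(G\) is an idea of Vyalyi~\cite{vyalyi}.

Section~\ref{sec:preliminaries} relates Pfaffians to signed determinants and arbitrary graphs to their bipartite subgraphs. The upper bound occupies Section~\ref{sec:upper}, and the three lower bounds occupy Section~\ref{sec:lower}. Two short verifications are deferred to the appendix.

\section{Preliminaries}
\label{sec:preliminaries}

Reversing the edges of a set \(F\) multiplies \(\sgn_D(M)\) by \((-1)^{|M\cap F|}\). We use this fact freely. We write \([n]=\{1,\ldots,n\}\), and \(\circ\) denotes the entrywise product of matrices.

\subsection{Bipartite graphs and signed determinants}

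Let \(H\) be a bipartite graph with colour classes \(\{u_1,\ldots,u_n\}\) and \(\{v_1,\ldots,v_n\}\). Let \(B_H\) be the \(n\times n\) matrix whose \((j,l)\)-entry is the variable of \(u_jv_l\) if this is an edge, and \(0\) otherwise. Put
\[
N_j=\{l\in[n]:u_jv_l\in E(H)\}.
\]
A permutation \(\sigma\) of \([n]\) is \emph{admissible} if \(\sigma(j)\in N_j\) for all \(j\). Admissible permutations correspond to the perfect matchings \(M_\sigma=\{u_jv_{\sigma(j)}:j\in[n]\}\), so \(\Perf(H)=\per(B_H)\).

Given an orientation \(D\) of \(H\), put \(S_{jl}=-1\) if \(u_jv_l\) is an edge directed towards \(u_j\), and \(S_{jl}=1\) otherwise. Let \(\eta\) be the sign of the permutation \(u_1v_1\cdots u_nv_n\), which does not depend on \(D\). Directly from the definition,
\begin{equation}
\label{eq:bipartite-sign}
\sgn_D(M_\sigma)=\eta\,\sgn(\sigma)\prod_{j=1}^{n}S_{j,\sigma(j)},
\qquad
\Pf(A_D)=\eta\det(S\circ B_H).
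\end{equation}

\subsection{Balanced cuts}

For a set \(U\) of \(n\) vertices of \(G\), let \(G_U\) be the spanning bipartite subgraph formed by the edges with exactly one end in \(U\). In the next lemma, sums run over all \(\binom{2n}{n}\) such sets, and \(D_U\) is the restriction of \(D\) to \(G_U\).

\begin{lemma}
\label{lem:cuts}
The following statements hold.
\begin{enumerate}
\item[(i)] \(\Perf(G)=2^{-n}\sum_U\Perf(G_U)\).
\item[(ii)] \(\Pf(A_D)=2^{-n}\sum_U\Pf(A_{D_U})\) for every orientation \(D\).
\item[(iii)] \(\sum_U m(G_U)=2^nm(G)\) and \(\sum_U\sqrt{m(G_U)}\le8^{n/2}\sqrt{m(G)}\).
\end{enumerate}
\end{lemma}

\begin{proof}
A perfect matching lies in \(G_U\) exactly when \(U\) contains one end of each of its edges. This happens for \(2^n\) sets \(U\), which proves (i), (ii) and the equality in (iii). The inequality follows from the Cauchy--Schwarz inequality and \(\binom{2n}{n}\le4^n\).
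\end{proof}

\section{The upper bound}
\label{sec:upper}

We first treat a bipartite graph \(H\) with a perfect matching, in the notation of Section~\ref{sec:preliminaries}. To each vertex \(u_j\) we attach a convex piecewise-linear function on \(\R^n\). Every point at which all \(n\) functions fail to be differentiable will contribute one determinant to a formula for \(\per(B_H)\). We then choose the functions at random so that there are few such points.

\subsection{Heights and crossing points}

For \(j\in[n]\), let
\[
Q_j=\{y\in\{0,1\}^n:y_l=0\text{ for every }l\notin N_j\}.
\]
Choose real \emph{heights} \(h_j(y)\) for all \(y\in Q_j\). For \(\theta\in\R^n\), let \(Y_j(\theta)\) be the set of points of \(Q_j\) that maximize
\[
\ell_{j,y}(\theta)=\langle\theta,y\rangle+h_j(y).
\]
The heights are \emph{generic} if, for every \(\theta\) and every choice of points \(y_j\in Y_j(\theta)\), the family
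\[
\bigl(y-y_j:\ j\in[n],\ y\in Y_j(\theta)\setminus\{y_j\}\bigr)
\]
is linearly independent.

\begin{lemma}
\label{lem:generic}
If the heights are independent random variables with densities, then they are generic with probability one.
\end{lemma}

The proof is in Appendix~\ref{app:generic}.

Assume that the heights are generic. Call \(\theta\) a \emph{crossing point} if \(|Y_j(\theta)|\ge2\) for every \(j\). An independent family in \(\R^n\) has at most \(n\) members, so at a crossing point every \(Y_j(\theta)\) is a pair \(\{y_j,y_j'\}\).

Fix an order on each pair, and let \(\Lambda_\theta\) be the matrix whose \(j\)th row is \(y_j-y_j'\). This matrix is invertible and has entries in \(\{0,\pm1\}\). Put \(\varepsilon_\theta=\sgn\det\Lambda_\theta\). The equations
\begin{equation}
\label{eq:ties}
\langle\theta,y_j-y_j'\rangle=h_j(y_j')-h_j(y_j),\qquad j\in[n],
\end{equation}
recover \(\theta\) from the \(n\) pairs. Hence the set \(Z\) of crossing points is finite.

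\subsection{The sign identity}

The crossing points do not depend on a perfect matching, yet together they compute the sign of each one.

\begin{lemma}
\label{lem:sign}
For generic heights and every admissible permutation \(\sigma\),
\begin{equation}
\label{eq:sign}
\sum_{\theta\in Z}\varepsilon_\theta\prod_{j=1}^{n}\Lambda_\theta(j,\sigma(j))=\sgn(\sigma).
\end{equation}
Consequently, \(\per(B_H)=\sum_{\theta\in Z}\varepsilon_\theta\det(\Lambda_\theta\circ B_H)\).
\end{lemma}

\begin{proof}
We compute the Brouwer degree of a map in two ways; see~\cite[Chapter~1]{deimling} for the standard properties of the degree.

Split \(Q_j\) into the halves \(Q_j^1\) and \(Q_j^0\) according to the value of \(y_{\sigma(j)}\). Both are nonempty because \(\sigma(j)\in N_j\). Define a continuous map \(\Phi=(\varphi_1,\ldots,\varphi_n)\colon\R^n\to\R^n\) by
\[
\varphi_j(\theta)=\max_{y\in Q_j^1}\ell_{j,y}(\theta)-\max_{y\in Q_j^0}\ell_{j,y}(\theta).
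\]
Let \(K\) be the largest difference between two heights. Changing coordinate \(\sigma(j)\) from \(0\) to \(1\) is a bijection from \(Q_j^0\) to \(Q_j^1\), and it adds \(\theta_{\sigma(j)}\) to \(\langle\theta,y\rangle\). Therefore
\[
|\varphi_j(\theta)-\theta_{\sigma(j)}|\le K\qquad\text{for all }\theta\text{ and }j.
\]
Let \(P\) be the linear map \(\theta\mapsto(\theta_{\sigma(1)},\ldots,\theta_{\sigma(n)})\), and let \(\Omega=(-K-1,K+1)^n\). By the last inequality, no convex combination of \(\Phi\) and \(P\) has a zero outside \(\Omega\). By homotopy invariance, the degree of \(\Phi\) over \(0\) on \(\Omega\) is \(\sgn\det P=\sgn(\sigma)\).

On the other hand, \(\Phi(\theta)=0\) exactly when every \(Y_j(\theta)\) meets both halves of \(Q_j\). This means that \(\theta\in Z\) and \(\Lambda_\theta(j,\sigma(j))\ne0\) for all \(j\). So the zeros of \(\Phi\) are precisely the crossing points that contribute a nonzero term to~\eqref{eq:sign}.

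Fix such a point \(\theta\). Its term is unchanged if a row of \(\Lambda_\theta\) is negated, so we may assume that \(y_j\in Q_j^1\) and \(y_j'\in Q_j^0\) for every \(j\). The term then equals \(\varepsilon_\theta\). At \(\theta\), each of \(y_j\) and \(y_j'\) is the only maximizer in its half, and this remains true nearby. Hence
\[
\Phi(\theta')=\Lambda_\theta(\theta'-\theta)
\]
for \(\theta'\) close to \(\theta\), and the local degree of \(\Phi\) at \(\theta\) is \(\varepsilon_\theta\). The degree is the sum of the local degrees, which proves~\eqref{eq:sign}.

Finally, the coefficient of \(x^{M_\sigma}\) in \(\sum_\theta\varepsilon_\theta\det(\Lambda_\theta\circ B_H)\) is \(\sgn(\sigma)\) times the left-hand side of~\eqref{eq:sign}. It therefore equals \(1\).
\end{proof}

\subsection{Counting crossing points}

We now take Gumbel heights, for which the expected number of crossing points is an explicit integral.

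\begin{lemma}
\label{lem:count}
There are generic heights for which
\[
|Z|\le(\pi/\sqrt2)^n\sqrt{m(H)}.
\]
\end{lemma}

\begin{proof}
Put \(h_j(y)=-\ln\xi_{j,y}\), where the \(\xi_{j,y}\) are independent exponential random variables of mean one. By Lemma~\ref{lem:generic}, it suffices to prove the bound for \(\E|Z|\). Write
\[
w_\theta(y)=e^{\langle\theta,y\rangle},\qquad W_j(\theta)=\sum_{y\in Q_j}w_\theta(y).
\]
Then \(Y_j(\theta)\) is the set of minimizers of \(\xi_{j,y}/w_\theta(y)\).

Fix ordered pairs \((y_j,y_j')\in Q_j^2\), for \(j\in[n]\), and let \(\Lambda\) have rows \(y_j-y_j'\). Let \(\mathcal A\) be the event that some crossing point \(\theta\) has \(Y_j(\theta)=\{y_j,y_j'\}\) for all \(j\). We claim that
\begin{equation}
\label{eq:cell}
\Pr(\mathcal A)=|\det\Lambda|\int_{\R^n}\prod_{j=1}^{n}\frac{w_\theta(y_j)\,w_\theta(y_j')}{W_j(\theta)^2}\,d\theta .
\end{equation}
If \(\Lambda\) is singular, then \(\Pr(\mathcal A)=0\) by genericity, and we read the right-hand side as \(0\). Suppose that \(\Lambda\) is invertible. The equations
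\[
\ln\xi_{j,y_j}=\langle\theta,y_j\rangle+\ln t_j,
\qquad
\ln\xi_{j,y_j'}=\langle\theta,y_j'\rangle+\ln t_j
\]
define a linear change of variables from \((\theta,\ln t_1,\ldots,\ln t_n)\) to these \(2n\) logarithms. Its Jacobian has absolute value \(|\det\Lambda|\), and \(\theta\) is the solution of~\eqref{eq:ties}.

The logarithm of an exponential variable \(\xi\) has density \(\xi e^{-\xi}\) at the point \(\ln\xi\). Given \(\theta\) and the \(t_j\), the event \(\mathcal A\) says that \(\xi_{j,y}>t_jw_\theta(y)\) for every \(j\) and every other \(y\in Q_j\). These conditions are independent and have probabilities \(e^{-t_jw_\theta(y)}\). Hence
\[
\Pr(\mathcal A)=|\det\Lambda|\int_{\R^n}\prod_{j=1}^{n}
\left(\int_0^\infty t^2\,w_\theta(y_j)\,w_\theta(y_j')\,e^{-tW_j(\theta)}\,\frac{dt}{t}\right)d\theta .
\]
Since \(\int_0^\infty te^{-tW}dt=W^{-2}\), this is~\eqref{eq:cell}.

Each crossing point accounts for \(2^n\) choices of ordered pairs. Summing~\eqref{eq:cell} over all choices gives
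\begin{equation}
\label{eq:kac-rice}
\E|Z|=2^{-n}\int_{\R^n}\E\,|\det X_\theta|\,d\theta .
\end{equation}
Here the rows of \(X_\theta\) are independent, and row \(j\) is the difference of two independent samples from the distribution \(w_\theta/W_j(\theta)\) on \(Q_j\).

In this distribution the coordinates \(l\in N_j\) are independent, and coordinate \(l\) equals \(1\) with probability
\[
p_l=\frac{e^{\theta_l}}{1+e^{\theta_l}} .
\]
Note that \(p_l\) does not depend on \(j\). Thus the entries of \(X_\theta\) are independent with mean zero. The \((j,l)\)-entry has variance \(2p_l(1-p_l)\) if \(l\in N_j\), and it is zero otherwise.

When \((\det X_\theta)^2\) is expanded, a product coming from two different permutations contains some entry exactly once, so it has mean zero. Each admissible permutation uses every column once. Therefore
\[
\E(\det X_\theta)^2=m(H)\prod_{l=1}^{n}2p_l(1-p_l).
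\]
Since \(dp_l=p_l(1-p_l)\,d\theta_l\), we have
\[
\int_{\R}\sqrt{p_l(1-p_l)}\,d\theta_l=\int_0^1\frac{dp}{\sqrt{p(1-p)}}=\pi .
\]
Applying the Cauchy--Schwarz inequality inside~\eqref{eq:kac-rice} now gives
\[
\E|Z|\le2^{-n}\cdot2^{n/2}\pi^n\sqrt{m(H)},
\]
as required.
\end{proof}

\subsection{From matrices to orientations}

The matrices \(\Lambda_\theta\) may have zero entries, and for a nonbipartite graph we must also dispose of the edges that do not cross a given cut. One averaging argument handles both issues.

\begin{lemma}
\label{lem:average}
Let \(U\) be a set of \(n\) vertices of \(G\), and let \(\Lambda\in\{0,\pm1\}^{n\times n}\). Take \(U\) as the class \(\{u_1,\ldots,u_n\}\) of \(G_U\), and let \(\eta\) be as in~\eqref{eq:bipartite-sign}. There are orientations \(D^\omega\) of \(G\), indexed by \(\omega\in\{\pm1\}^n\), such that
\[
\det(\Lambda\circ B_{G_U})=\eta\,2^{-n}\sum_{\omega}\Pf(A_{D^\omega}).
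\]
\end{lemma}

The proof is in Appendix~\ref{app:average}.

\begin{theorem}[Upper bound]
\label{thm:upper}
If \(m(G)\ge1\), then \(G\) has a representation with at most \((4\pi)^n\sqrt{m(G)}\) terms, all with coefficient \(\pm4^{-n}\). If \(G\) is also bipartite, it has one with at most \((\sqrt2\,\pi)^n\sqrt{m(G)}\) terms, all with coefficient \(\pm2^{-n}\).
\end{theorem}

\begin{proof}
Let \(U\) be a set of \(n\) vertices with \(m(G_U)\ge1\). By Lemmas~\ref{lem:sign} and~\ref{lem:count}, \(\Perf(G_U)\) is a signed sum of at most \((\pi/\sqrt2)^n\sqrt{m(G_U)}\) determinants of the form \(\det(\Lambda\circ B_{G_U})\). By Lemma~\ref{lem:average}, it is therefore a combination of at most
\[
(\sqrt2\,\pi)^n\sqrt{m(G_U)}
\]
Pfaffians of orientations of \(G\), each with coefficient \(\pm2^{-n}\). If \(m(G_U)=0\), the same holds with no terms.

If \(G\) is bipartite, take \(U\) to be a colour class, so that \(G_U=G\). In general, substitute these expressions into Lemma~\ref{lem:cuts}(i). The coefficients become \(\pm4^{-n}\). By Lemma~\ref{lem:cuts}(iii), the number of terms is at most
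\[
(\sqrt2\,\pi)^n\,8^{n/2}\sqrt{m(G)}=(4\pi)^n\sqrt{m(G)}.
\]
\end{proof}

\section{The lower bound}
\label{sec:lower}

All three lower bounds come from one estimate: however the edges are oriented, the signs of the perfect matchings nearly cancel.

\subsection{The largest Pfaffian}
\label{sec:largest}

Write \(p(D)=\sum_{M}\sgn_D(M)\) for the value of \(\Pf(A_D)\) when all variables equal \(1\). We use two classical theorems.

The first is due to Sinkhorn and Knopp~\cite{sinkhorn}. Suppose that a nonzero nonnegative square matrix has each positive entry on some positive diagonal. Then it becomes doubly stochastic after its rows and columns are multiplied by suitable positive numbers.

The second is the van der Waerden inequality, proved by Egorychev~\cite{egorychev} and Falikman~\cite{falikman}. Every doubly stochastic \(n\times n\) matrix has permanent at least \(n!/n^n\), and hence at least \(e^{-n}\).

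\begin{lemma}
\label{lem:largest}
Every orientation \(D\) of \(G\) satisfies
\[
|p(D)|\le(2e)^{n/2}\sqrt{m(G)}.
\]
If \(G\) is bipartite, then \(|p(D)|\le e^{n/2}\sqrt{m(G)}\).
\end{lemma}

\begin{proof}
Suppose first that \(G\) is bipartite. We may assume that \(m(G)\ge1\). Deleting the edges that lie in no perfect matching changes neither side, so we may also assume that there are none.

Let \(B\) be the \(0\)-\(1\) biadjacency matrix. By the Sinkhorn--Knopp theorem, there are positive numbers \(a_j\) and \(b_l\) such that \(T=(a_jB_{jl}b_l)\) is doubly stochastic. Put \(R=\prod_ja_j\prod_lb_l\). Then
\[
R\,m(G)=\per(T)\ge e^{-n}.
\]
Let \(S\) be the sign matrix of \(D\) from~\eqref{eq:bipartite-sign}. The matrix with entries \(S_{jl}\sqrt{T_{jl}}\) has rows of Euclidean length one, and its determinant is \(\sqrt R\,\det(S\circ B)\). Hadamard's inequality gives
\[
|p(D)|=|\det(S\circ B)|\le R^{-1/2}\le e^{n/2}\sqrt{m(G)}.
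\]

For a general graph, apply this to each \(G_U\). By Lemma~\ref{lem:cuts}(ii) and (iii),
\[
|p(D)|\le2^{-n}e^{n/2}\sum_U\sqrt{m(G_U)}\le(2e)^{n/2}\sqrt{m(G)}.
\]
\end{proof}

\begin{theorem}[Lower bound]
\label{thm:lower}
If \(m(G)\ge1\), then every representation~\eqref{eq:representation} of \(G\) satisfies
\[
\sum_{i=1}^{k}|c_i|\ge(2e)^{-n/2}\sqrt{m(G)}.
\]
If \(G\) is bipartite, the factor can be replaced by \(e^{-n/2}\).
\end{theorem}

\begin{proof}
Setting all variables equal to \(1\) in~\eqref{eq:representation} gives \(m(G)=\sum_ic_i\,p(D_i)\). Now apply Lemma~\ref{lem:largest}.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
The representations in Theorem~\ref{thm:upper} are bounded. Conversely, a bounded representation has at least \(\sum_i|c_i|\) terms, so Theorem~\ref{thm:lower} gives the lower bounds.
\hfill\(\square\)

\subsection{Affine sets of orientations}

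For affine sets no restriction on the coefficients is needed, because Parseval's identity lets us replace them by small ones.

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:affine}.}
Let \(D\) be an orientation, and let \(L\) be a nonempty family of edge sets closed under symmetric difference. For \(F\in L\), let \(D^F\) be obtained from \(D\) by reversing \(F\). Each perfect matching \(M\) defines a character \(\chi_M(F)=(-1)^{|M\cap F|}\) of the group \(L\), and
\[
\sgn_{D^F}(M)=\sgn_D(M)\,\chi_M(F).
\]
We claim that if \(\chi_M\) determines \(\sgn_D(M)\), then \(|L|\ge m/(2e)^n\).

Define a function \(\psi\) on the characters of \(L\) by putting \(\psi(\chi_M)=\sgn_D(M)\), and \(\psi(\chi)=0\) for all other \(\chi\). Write its Fourier expansion as \(\psi(\chi)=\sum_{F\in L}b_F\,\chi(F)\). Then
\[
\sum_{F\in L}b_F\,\sgn_{D^F}(M)=\sgn_D(M)\,\psi(\chi_M)=1
\]
for every \(M\). So the \(b_F\) are the coefficients of a representation of \(G\). Since \(|\psi|\le1\), Parseval's identity gives \(\sum_Fb_F^2\le1\), and hence \(\sum_F|b_F|\le\sqrt{|L|}\). The claim now follows from Theorem~\ref{thm:lower}.

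Suppose that a representation uses only orientations \(D^F\) with \(F\in L\), and let \(c_F\) be the total coefficient of \(D^F\). Comparing coefficients of \(x^M\) gives
\[
\sgn_D(M)=\sum_{F\in L}c_F\,\chi_M(F).
\]
Thus \(\chi_M\) determines \(\sgn_D(M)\), and the claim gives the first assertion.

For the second, let \(D\) and \(\tau\colon E(G)\to\F_2^s\) attain \(s=\spf(G)\). Let \(L\) consist of the sets \(\{f:\langle z,\tau(f)\rangle=1\}\) for \(z\in\F_2^s\). Then \(\chi_M\) determines \(\sum_{f\in M}\tau(f)\), and therefore \(\sgn_D(M)\). Hence \(2^s\ge|L|\ge m/(2e)^n\).
\hfill\(\square\)

\subsection{Arbitrary coefficients}

A subgraph of \(G\) is \emph{conformal} if it has a perfect matching and so does the graph left after deleting its vertices. A \emph{bisubdivision} replaces edges by paths of odd length. We use two published results.

Little proved that a non-Pfaffian bipartite graph with a perfect matching has a conformal bisubdivision of \(K_{3,3}\)~\cite{little}. Pant and Singh proved that \(\pf(G)\ge(8/3)^r\) whenever \(G\) has a conformal subgraph whose \(r\) components are bisubdivisions of \(K_{3,3}\)~\cite[Section~4]{exponential}. Lemma~\ref{lem:largest} will supply many such components.

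\medskip
\noindent\textit{Proof of Theorem~\ref{thm:unrestricted}.}
Put \(d=m^{1/n}\). Since \(d\le2n\), we have \(1\le t\le n\). By Lemma~\ref{lem:cuts}(iii), some set \(U\) has \(m(G_U)\ge(d/2)^n\). Partition \(U\) into nonempty sets \(U_1,\ldots,U_t\) of sizes \(n_i\le\lceil n/t\rceil\le2n/t\).

Each perfect matching of \(G_U\) sends these sets to the parts of an ordered partition \((V_1,\ldots,V_t)\) of the remaining vertices, with \(|V_i|=n_i\). There are at most \(t^n\) such partitions. Hence, for one of them, the subgraphs \(H_i\) of \(G_U\) induced by \(U_i\cup V_i\) satisfy
\[
\prod_{i=1}^{t}m(H_i)\ge\left(\frac{d}{2t}\right)^n\ge e^{2n}.
\]
In particular, every \(H_i\) has a perfect matching.

If \(H_i\) is Pfaffian, then some orientation has \(|p(D)|=m(H_i)\), and Lemma~\ref{lem:largest} gives \(m(H_i)\le e^{n_i}\). In any case, \(m(H_i)\le n_i!\le(2n/t)^{2n/t}\). So if exactly \(r\) of the \(H_i\) are not Pfaffian, then
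\[
e^{2n}\le e^n(2n/t)^{2rn/t},
\qquad\text{that is,}\qquad
r\ge\frac{t}{2\ln(2n/t)} .
\]
By Little's theorem, each of these \(r\) graphs has a conformal bisubdivision of \(K_{3,3}\). The \(H_i\) partition the vertices of \(G\) and all have perfect matchings, so the union of these bisubdivisions is conformal in \(G\). Therefore \(\pf(G)\ge(8/3)^r\).

Finally, if \(m\ge(\varepsilon n)^n\) and \(n\) is large, then \(t\ge\varepsilon n/(4e^2)\). This gives \(r=\Omega(n)\).
\hfill\(\square\)

\section{Concluding remarks}

Up to factors exponential in \(n\), the number of perfect matchings is the only feature of a graph that affects the length of its shortest bounded representation. By Theorem~\ref{thm:lower}, the same is true if coefficients as large as \(C^n\) are allowed, for any fixed \(C\ge1\). Theorem~\ref{thm:affine} shows that, once \(m^{1/n}\) is large, the short representations cannot use a small affine set of orientations.

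These results do not determine the order of \(\pf(G)\) itself. A representation much shorter than ours would need very large coefficients that almost entirely cancel, and nothing proved here excludes this. Theorem~\ref{thm:unrestricted} gives nothing that grows with \(n\) for graphs of bounded degree. We leave open whether \(\delta\)-regular bipartite graphs of sufficiently large girth satisfy \(\pf(G)\ge\delta^{cn}\) for an absolute constant \(c>0\).

Our construction is probabilistic, and we do not claim that it leads to a faster way of counting perfect matchings. We have not tried to optimize the constants \(2e\) and \(4\pi\).

\appendix
\section{Omitted proofs}

\subsection{Generic heights}
\label{app:generic}

\begin{proof}[Lemma~\ref{lem:generic}]
Consider nonempty sets \(Y_j\subseteq Q_j\) and points \(y_j\in Y_j\) for which the family of vectors \(y-y_j\), with \(y\in Y_j\setminus\{y_j\}\), is dependent. Fix coefficients \(a_{j,y}\), not all zero, such that
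\[
\sum_{j,y}a_{j,y}(y-y_j)=0 .
\]
If \(Y_j(\theta)=Y_j\) for all \(j\) and some \(\theta\), then \(h_j(y)-h_j(y_j)=-\langle\theta,y-y_j\rangle\) for every \(y\in Y_j\). Hence
\[
\sum_{j,y}a_{j,y}\bigl(h_j(y)-h_j(y_j)\bigr)=0 .
\]
For \(y\ne y_j\), the coefficient of \(h_j(y)\) in this equation is \(a_{j,y}\). So it is a nontrivial linear equation in the heights, and it holds with probability zero. There are only finitely many choices of the sets \(Y_j\) and the points \(y_j\).
\end{proof}

\subsection{Averaging over orientations}
\label{app:average}

\begin{proof}[Lemma~\ref{lem:average}]
Write \(U=\{u_1,\ldots,u_n\}\), and let \(v_1,\ldots,v_n\) be the other vertices. For \(\omega\in\{\pm1\}^n\), put
\[
S^\omega_{jl}=
\begin{cases}
\Lambda_{jl},&\Lambda_{jl}\ne0,\\
\omega_j,&\Lambda_{jl}=0.
\end{cases}
\]
Define \(D^\omega\) as follows.
\begin{itemize}
\item An edge \(u_jv_l\) is directed towards \(v_l\) exactly when \(S^\omega_{jl}=1\).
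\item An edge \(u_iu_j\) with \(i<j\) is directed towards \(u_j\) exactly when \(\omega_i\omega_j=1\).
\item An edge with no end in \(U\) has a fixed direction, independent of \(\omega\).
\end{itemize}
Changing \(\omega_j\) affects only edges incident with \(u_j\). We compute the average of \(\sgn_{D^\omega}(M)\) over \(\omega\) for each \(M\in\mathcal M(G)\).

Suppose that \(M\) contains an edge \(u_iu_j\). Changing \(\omega_j\) reverses this edge and no other edge of \(M\). So the average is zero.

Otherwise, \(M\) matches each of the \(n\) vertices of \(U\) to a vertex outside \(U\), and so \(M=M_\sigma\) is a perfect matching of \(G_U\). The factor \(S^\omega_{j,\sigma(j)}\) depends only on \(\omega_j\) and has average \(\Lambda_{j,\sigma(j)}\). By~\eqref{eq:bipartite-sign}, the average of \(\sgn_{D^\omega}(M)\) is therefore
\[
\eta\,\sgn(\sigma)\prod_{j=1}^{n}\Lambda_{j,\sigma(j)} .
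\]
In both cases the average equals the coefficient of \(x^M\) in \(\eta\det(\Lambda\circ B_{G_U})\). Since \(\eta^2=1\), the lemma follows.
\end{proof}

\end{document}
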